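\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{A Short Proof of the Secrecy Capacity of the\\
Broadcast Channel with Independent Secret Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secure transmission of a common message to two legitimate receivers, each
holding its own secret key, is revisited. Schaefer, Khisti, and Poor determined
the secrecy capacity of this model for degraded discrete memoryless channels.
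They argued separately for an eavesdropper that is the strongest receiver, the
weakest, or in the middle, and the last case called for a hybrid of one-time
pads and wiretap coding. In this paper, a short proof of all three results is
given. One capacity formula is shown to hold whenever one legitimate receiver
is less noisy than the eavesdropper, whatever the channel to the other. The
code that achieves it has no one-time pad and no message splitting, and each
receiver performs a single point-to-point decoding. The weakest eavesdropper
and the eavesdropper in the middle are special cases. The converse for the
strongest eavesdropper follows from the same formula.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Information theoretic secrecy began with Shannon's cipher system
\cite{Shannon49}, where a shared key hides the message by acting as a
\emph{one-time pad}. Wyner \cite{Wyner75} showed that channel noise can take
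the place of the key. In his \emph{wiretap coding}, later extended to general
channels by Csisz\'ar and K\"orner \cite{CK78}, the encoder picks one of many
codewords for each message at random. A single receiver that has both a key and
a noisy channel was treated in \cite{Yamamoto97,KangLiu10}.

A second receiver brings a new difficulty, since the key of one receiver is
unwanted randomness for the other. The \emph{broadcast channel (BC) with
independent secret keys} isolates this effect. It was studied by Schaefer,
Khisti, and Poor \cite{SKP18}, following the conference papers
\cite{SK14,SKP15}; a noiseless model with many receivers was later considered
by Sun \cite{Sun20}. The main result of \cite{SKP18} is the secrecy capacity
for each position of the eavesdropper among degraded channels. For the
strongest eavesdropper the keys serve as one-time pads, and for the weakest
they serve as the random indices of a wiretap code. The hardest case is the
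eavesdropper in the middle \cite[Theorem~8]{SKP18}. There the message and both
keys are split in two, two encrypted messages are placed in different layers of
a superposition code, and the rate is extracted from five constraints by
Fourier--Motzkin elimination. Each position has its own converse.

We show that the hybrid scheme can be dispensed with. The idea is to leave the
satellite layer of the superposition code \emph{without any message}: a
satellite is selected by key bits of receiver~1 alone. These bits cost no rate,
because receiver~1 knows them and receiver~2 decodes only cloud centers. Once
its key is fixed, each receiver faces an ordinary random code with independent
codewords. The three resulting rate conditions give the capacity formula
directly. Moreover, one converse suffices, since the argument can be arranged
so that it never compares receiver~2 with the eavesdropper. The resulting
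theorem is more general than the results of \cite{SKP18} for the weakest and
the middle position. To our knowledge, it is new when receiver~2 and the
eavesdropper are not comparable.

The tools are known, and the contribution lies in the choice of the code and in
the common converse. Keys as randomization indices, and the $n$-letter sum
bound at the start of the converse, are ideas of \cite{SKP18}. A satellite
layer that carries only randomness was used for wiretap channels without keys
by Chia and El Gamal \cite{ChiaElGamal12}. Its strong secrecy was established by
Watanabe and Oohama \cite{WO12}, and our leakage estimate is a variant of
theirs, based on the method of Hayashi \cite{Hayashi11}; see also
\cite{HouKramer13}. Tan, Ong, and Asadi \cite{TOA18} removed redundant message
splits in a related model with receiver side information. Apart from elementary
facts, we use only one result without proof. This is the classical
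superposition inner bound, needed only for achievability with the strongest
eavesdropper.

Section~\ref{sec:bc} describes the model. The results are collected in
Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:conclusion} concludes. The Gaussian extensions in
\cite{SKP18} and its results on Marton coding, the UV-type bound, and
deterministic channels are not revisited.

\subsection*{Notation}

All alphabets are finite, and $\log$ has base~2. We write
$X^{i}=(X_1,\dots,X_i)$ and $X_i^n=(X_i,\dots,X_n)$; $P^n$ is the $n$-fold
product of $P$; $X-Y-Z$ is a Markov chain; and $\oplus$ is bitwise addition.
The information density of a pair $(A,B)$ is
$\imath(a;b)\coloneqq\log[P_{B|A}(b|a)/P_B(b)]$, so that
$\E\,\imath(A;B)=I(A;B)$. For sequences,
$\imath(a^n;b^n)\coloneqq\sum_i\imath(a_i;b_i)$.

\section{BC with Independent Secret Keys}
\label{sec:bc}

We use the model of \cite{SKP18}. A memoryless channel $P_{Y_1Y_2Z|X}$ connects
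the transmitter to receivers 1 and~2 and to the eavesdropper. The message $M$
and the keys $K_1$ and $K_2$ are independent and uniform on $\sM$, $\sK_1$, and
$\sK_2$.

\begin{definition}
A \emph{code} of length $n$ consists of a possibly stochastic encoder from
$\sM\times\sK_1\times\sK_2$ to $\sX^n$ and decoders
$\varphi_i:\sY_i^n\times\sK_i\to\sM$, $i=1,2$. Its error probabilities are
$e_i\coloneqq\Pr\{\varphi_i(Y_i^n,K_i)\neq M\}$.
\end{definition}

\begin{definition}
A rate $R>0$ is \emph{achievable} if for every $\tau>0$ there are key rates
$R_1,R_2>0$ and a sequence of codes with $\frac1n\log|\sK_i|=R_i$ and
$\frac1n\log|\sM|\geq R-\tau$ for all large $n$, such that $e_1$, $e_2$, and
$I(M;Z^n)$ tend to zero. The \emph{secrecy capacity} $C$ is the supremum of the
achievable rates, or zero if there are none.
\end{definition}

Thus secrecy is strong, and the key rates are finite but can be chosen freely.
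Surplus key bits may always be discarded.

\begin{definition}[\cite{KM77}]
An output $A$ is \emph{less noisy} than an output $B$, written $A\succeq B$, if
$I(V;A)\geq I(V;B)$ whenever $V-X-(A,B)$.
\end{definition}

By data processing, degradedness $X-A-B$ implies $A\succeq B$. Applying the
definition for each value of $S$ shows that $A\succeq B$ also gives
\begin{equation}
  I(V;A|S)\geq I(V;B|S)\quad\text{whenever }(S,V)-X-(A,B).
  \label{eq:conditional}
\end{equation}

\section{Main Results}
\label{sec:results}

In every maximization over $P_{UX}$, the chain $U-X-(Y_1,Y_2,Z)$ is understood.
Each such maximum is attained with $|\sU|\leq|\sX|+1$, as shown in the Appendix.

\subsection{One Receiver Stronger than the Eavesdropper}

\begin{theorem}
\label{the:main}
If $Y_1\succeq Z$, then for an arbitrary channel to receiver~2,
\begin{equation}
  C=\max_{P_{UX}}\min\left\{\begin{array}{l}
    I(X;Y_1),\\
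    I(U;Y_2),\\
    \frac12\big[I(X;Y_1)+I(U;Y_2)-I(U;Z)\big]
  \end{array}\right\}.
  \label{eq:main}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:achievability} for achievability and
Section~\ref{sec:converse} for the converse.
\end{IEEEproof}

\subsection{Weakest Eavesdropper}

The first consequence is \cite[Theorems 6 and 7]{SKP18}. For $Y_1=Y_2=Z$ it
reduces to $C=\max_{P_X}\frac12I(X;Z)$, which is \cite[Theorem~2]{SKP18}.

\begin{corollary}
\label{cor:weak}
If $Y_1\succeq Z$ and $Y_2\succeq Z$, in particular if $X-Y_1-Z$ and
$X-Y_2-Z$, then
\begin{equation}
  C=\max_{P_X}\min\Big\{I(X;Y_1),\ I(X;Y_2),\
    \tfrac12\big[I(X;Y_1)+I(X;Y_2)-I(X;Z)\big]\Big\}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Replacing $U$ by $X$ in \eqref{eq:main} raises $I(U;Y_2)$ by $I(X;Y_2|U)$ and
$I(U;Z)$ by $I(X;Z|U)$. The first increase is at least the second by
\eqref{eq:conditional}, so $U=X$ is optimal.
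\end{IEEEproof}

\subsection{Eavesdropper in the Middle}

Formula \eqref{eq:middle} below is \cite[Theorem~8]{SKP18}. The shorter form
\eqref{eq:middle2} will be used for the strongest eavesdropper.

\begin{corollary}
\label{cor:middle}
If $Y_1\succeq Z\succeq Y_2$, in particular if $X-Y_1-Z-Y_2$, then
\begin{align}
  C&=\max_{P_{UX}}\min\Big\{I(U;Y_2),\
     \tfrac12\big[I(X;Y_1)+I(U;Y_2)-I(U;Z)\big]\Big\}\label{eq:middle}\\
   &=\max_{P_{UX}}\min\big\{I(U;Y_2),\ I(X;Y_1)-I(U;Z)\big\}.
     \label{eq:middle2}
\end{align}
\end{corollary}
\begin{IEEEproof}
Since $I(U;Y_2)\leq I(U;Z)\leq I(X;Y_1)$, the first term of \eqref{eq:main} is
redundant. This gives \eqref{eq:middle}.

For \eqref{eq:middle2}, put $a=I(U;Y_2)$ and $b=I(X;Y_1)-I(U;Z)\geq0$. The two
objectives are $\min\{a,\frac{a+b}2\}$ and $\min\{a,b\}$. The first is never
smaller, and they agree if $a\leq b$. If $a>b$, keep $U$ with probability
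$\lambda=\frac{a+b}{2a}$ and otherwise replace it by an erasure symbol,
independently of everything else. This multiplies $I(U;Y_2)$ and $I(U;Z)$ by
$\lambda$. Hence $a$ becomes $\frac{a+b}2$, and $b$ becomes
$b+(1-\lambda)I(U;Z)\geq b+(1-\lambda)a=\frac{a+b}2$. So the second objective
reaches the original value of the first.
\end{IEEEproof}

\subsection{Strongest Eavesdropper}

The last consequence contains \cite[Theorem~3]{SKP18}.

\begin{corollary}
\label{cor:strong}
If $Z\succeq Y_1\succeq Y_2$, in particular if $X-Z-Y_1-Y_2$, then
\begin{equation}
  C=\max_{P_{UX}}\min\big\{I(U;Y_2),\ I(X;Y_1|U)\big\}.
  \label{eq:strong}
\end{equation}
\end{corollary}
\begin{IEEEproof}
The converse is \eqref{eq:middle2} with $Z$ replaced by $Y_1$, and one-time
pads achieve the rate. The details are in Section~\ref{sec:strong}.
\end{IEEEproof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Achievability for Theorem~\ref{the:main}}
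\label{sec:achievability}

No ordering of the channels is needed for this part. Fix $P_{UX}$ and a rate
$R>0$ below the minimum in \eqref{eq:main}. Then $I(X;Y_1)-R$ and $I(U;Y_2)-R$
are positive, and their sum exceeds $I(U;Z)$. We can therefore choose
$r_K,r_J>0$ with
\begin{equation}
  R+r_K<I(X;Y_1),\qquad R+r_J<I(U;Y_2),\qquad r_J+r_K>I(U;Z).
  \label{eq:rates}
\end{equation}
Put $r_L=\log|\sX|$, so that $r_J+r_K+r_L>I(X;Z)$. Let the sets
$\sM,\sJ,\sK,\sL$ have $2^{\lceil nr\rceil}$ elements for $r=R,r_J,r_K,r_L$,
respectively. Receiver~1 holds the key $(j,l)\in\sJ\times\sL$, and receiver~2
holds the key $k\in\sK$.

\subsubsection{Code}
Draw cloud centers $u^n_{mjk}$ independently from $P_U^n$. Given the centers,
draw satellites $x^n_{mjkl}$ independently from
$P_{X|U}^n(\cdot|u^n_{mjk})$. The transmitter sends $x^n_{mjkl}$. Let $U^n$ and
$X^n$ denote the center and the satellite in use. Averaged over the codebook,
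$(U^n,X^n,Y_1^n,Y_2^n,Z^n)$ is i.i.d.\ with law $P_{UX}P_{Y_1Y_2Z|X}$.

\subsubsection{Reliability}
Receiver~1 searches the words $x^n_{m'jk'l}$ over all $(m',k')$. Every wrong
word belongs to a center other than the one in use, so it has law $P_X^n$ and
is independent of $Y_1^n$. Receiver~2 searches the words $u^n_{m'j'k}$ over all
$(m',j')$. Every wrong word has law $P_U^n$ and is independent of $Y_2^n$.

Shannon's point-to-point argument \cite{Shannon57} thus applies to both.
Receiver~1 fixes $\gamma$ with $R+r_K<\gamma<I(X;Y_1)$ and looks for a unique
$(m',k')$ with $\imath(x^n_{m'jk'l};Y_1^n)>n\gamma$. The correct word passes
with probability tending to one by the law of large numbers. For a wrong word,
$2^{\imath}$ has mean one, so it passes with probability at most
$2^{-n\gamma}$. There are at most $4\cdot2^{n(R+r_K)}$ words, and hence
$\E\,e_1\to0$. The same test for the pair $(U,Y_2)$, with
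$R+r_J<\gamma<I(U;Y_2)$, gives $\E\,e_2\to0$.

\subsubsection{Secrecy}
For a fixed codebook,
\begin{equation}
  I(M;Z^n)\leq\E\log\frac{P_{Z^n|M}(Z^n|M)}{P_Z^n(Z^n)}
  =\E\log\bigg(\frac1{|\sJ||\sK||\sL|}\sum_{j,k,l}
     2^{\imath(x^n_{Mjkl};Z^n)}\bigg),
  \label{eq:leak}
\end{equation}
where the gap in the inequality is the divergence
$D(P_{Z^n}\|P_Z^n)\geq0$. Now let the codebook be random, and condition on the
message, the keys, and $(U^n,X^n,Z^n)$. The sum has three kinds of terms.
\begin{itemize}
\item The transmitted word contributes $2^{\imath(X^n;Z^n)}$.
\item Each of the other $|\sL|-1$ satellites of the same center has law
  $P_{X|U}^n(\cdot|U^n)$, so its term has mean $2^{\imath(U^n;Z^n)}$.
\item Each remaining word has law $P_X^n$, so its term has mean one.
\end{itemize}
By Jensen's inequality, the codebook average of $I(M;Z^n)$ is therefore at most
$\E\log(1+\alpha+\beta)$, where
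\begin{equation}
  \alpha\coloneqq2^{\imath(U^n;Z^n)-n(r_J+r_K)},\qquad
  \beta\coloneqq2^{\imath(X^n;Z^n)-n(r_J+r_K+r_L)}.
\end{equation}
For $0<s\leq1$ we have
$s\ln(1+\alpha+\beta)\leq\ln(1+\alpha^s+\beta^s)\leq\alpha^s+\beta^s$. Further,
\begin{equation}
  \E\,\alpha^s=\Big(\E\,2^{s[\imath(U;Z)-r_J-r_K]}\Big)^n.
\end{equation}
The base equals one at $s=0$, and its derivative there is negative by
\eqref{eq:rates}. So $\E\,\alpha^s\to0$ for every small fixed $s>0$. The same
holds for $\beta$, since $r_J+r_K+r_L>I(X;Z)$.

We have shown that the codebook average of $e_1+e_2+I(M;Z^n)$ tends to zero.
Choosing for each $n$ a codebook no worse than the average proves that $R$ is
achievable. \done

\subsection{Proof of the Converse for Theorem~\ref{the:main}}
\label{sec:converse}

Fix a code of length $n$. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent
of all other variables, and write $X,Y_1,Y_2,Z$ for the $Q$-th letters of
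$X^n,Y_1^n,Y_2^n,Z^n$. We need the identity of Csisz\'ar and K\"orner
\cite{CK78} and two standard consequences for less noisy channels, cf.\
\cite{KM77}. The telescoping proof, cf.\ \cite{Kramer11}, is included for
completeness.

\begin{lemma}
\label{lem:identity}
Let $A$ and $B$ be two of the outputs, let $(T,V)-X^n-(A^n,B^n)$, and put
$S=(Q,A^{Q-1},B_{Q+1}^n)$. Then $(T,V,S)-X-(A,B)$ and
\begin{equation}
  H(A^n|T)-H(B^n|T)=n\big[H(A|T,S)-H(B|T,S)\big].
  \label{eq:identity}
\end{equation}
If $A\succeq B$, then also
\begin{align}
  H(A^n)-H(B^n)&\leq n\big[H(A)-H(B)\big],\label{eq:entropy}\\
  I(V;A^n|T)&\geq I(V;B^n|T).\label{eq:tensor}
\end{align}
\end{lemma}
\begin{IEEEproof}
The Markov chain holds because the channel is memoryless. With
$h_i=H(A^i,B_{i+1}^n|T)$, the chain rule gives
\[
  h_i-h_{i-1}=H(A_i|T,A^{i-1},B_{i+1}^n)-H(B_i|T,A^{i-1},B_{i+1}^n).
\]
Summing over $i$ yields \eqref{eq:identity}. For \eqref{eq:entropy}, take $T$
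constant and use $I(S;A)\geq I(S;B)$. Finally, subtracting \eqref{eq:identity}
for $(T,V)$ from \eqref{eq:identity} for $T$ shows that the two sides of
\eqref{eq:tensor} differ by $n[I(V;A|T,S)-I(V;B|T,S)]$. This is non-negative by
\eqref{eq:conditional}.
\end{IEEEproof}

Define
\begin{equation}
  I_i\coloneqq I(M;Y_i^n|K_i),\qquad W\coloneqq(M,K_2),\qquad
  U\coloneqq(W,Q,Y_2^{Q-1},Z_{Q+1}^n).
\end{equation}
Then $U-X-(Y_1,Y_2,Z)$, again because the channel is memoryless. Fano's
inequality gives $I_i\geq(1-e_i)\log|\sM|-1$, so it remains to bound $I_1$ and
$I_2$. The individual bounds are
\begin{align}
  I_1&\leq I(X^n;Y_1^n)\leq nI(X;Y_1),\label{eq:first}\\
  I_2&\leq I(W;Y_2^n)\leq nH(Y_2)-nH(Y_2|W,Q,Y_2^{Q-1})\leq nI(U;Y_2).
  \label{eq:second}
\end{align}

For the sum, we use that receiver~1 learns at least as much about the other key
as the eavesdropper does:
\begin{align}
  I(X^n;Y_1^n)&\geq I(W;Y_1^n|K_1)=I_1+I(K_2;Y_1^n,K_1|M)\nonumber\\
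  &\geq I_1+I(K_2;Z^n|M)=I_1+I(W;Z^n)-I(M;Z^n).
  \label{eq:key}
\end{align}
The first line follows from data processing, the chain rule, and
$I(K_2;K_1|M)=0$. The second follows by dropping $K_1$ and applying
\eqref{eq:tensor} to $Y_1\succeq Z$. Together with $I_2\leq I(W;Y_2^n)$, this
gives
\begin{align}
  I_1+I_2-I(M;Z^n)
  &\leq I(X^n;Y_1^n)+I(W;Y_2^n)-I(W;Z^n)\nonumber\\
  &=\big[H(Y_1^n)-H(Z^n)\big]-H(Y_1^n|X^n)+H(Y_2^n)
     -\big[H(Y_2^n|W)-H(Z^n|W)\big]\nonumber\\
  &\leq n\big[H(Y_1)-H(Z)\big]-nH(Y_1|X)+nH(Y_2)
     -n\big[H(Y_2|U)-H(Z|U)\big]\nonumber\\
  &=n\big[I(X;Y_1)+I(U;Y_2)-I(U;Z)\big].
  \label{eq:third}
\end{align}
Here the first bracket is bounded by \eqref{eq:entropy}, and the second is
evaluated by \eqref{eq:identity} with $(A,B,T)=(Y_2,Z,W)$.

Let $F$ denote the right-hand side of \eqref{eq:main}. By \eqref{eq:first},
\eqref{eq:second}, and \eqref{eq:third}, every code satisfies
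\begin{equation}
  \big(1-\max\{e_1,e_2\}\big)\log|\sM|-1\leq\min\{I_1,I_2\}
  \leq nF+\tfrac12I(M;Z^n).
\end{equation}
Dividing by $n$ and letting $n\to\infty$ and then $\tau\to0$ shows that
$C\leq F$. \done

\begin{remark}
The converse needs only $I(M;Z^n)=o(n)$, so the capacity is the same under weak
secrecy. Receiver~2 is compared with the eavesdropper only through the identity
\eqref{eq:identity}, which is why its channel can be arbitrary.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:strong}}
\label{sec:strong}

Since $Z\succeq Y_1$, inequality \eqref{eq:tensor} gives
$I(M;Y_1^n)\leq I(M;Z^n)$. A code that is secure against $Z$ is thus secure
against an eavesdropper that observes a copy of $Y_1$.
Corollary~\ref{cor:middle} applies to that channel, and \eqref{eq:middle2}
becomes \eqref{eq:strong} because $I(X;Y_1)-I(U;Y_1)=I(X;Y_1|U)$. This proves
the converse.

For achievability we follow \cite{SKP18}. The superposition inner bound
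\cite[Theorem~5.1]{ElGamalKim11} states that independent uniform messages of
rates $\rho_1$ and $\rho_2$ can be sent reliably to receivers 1 and~2 if
\[
  \rho_1<I(X;Y_1|U),\qquad \rho_2<I(U;Y_2),\qquad \rho_1+\rho_2<I(X;Y_1).
\]
Let $\rho_1=\rho_2$ be below the minimum in \eqref{eq:strong}. The third
condition then follows from $I(U;Y_2)\leq I(U;Y_1)$. Send $M\oplus K_1$ and
$M\oplus K_2$ as the two messages. This pair is uniform and independent of $M$,
so $I(M;Z^n)=0$, and each receiver recovers $M$ with its key. \done

\section{Conclusion}
\label{sec:conclusion}

The capacity theorems for the degraded discrete memoryless BC with independent
secret keys rest on one formula, valid whenever one legitimate receiver is less
noisy than the eavesdropper. In this regime it is optimal to use both keys
purely as randomization indices. This includes the eavesdropper in the middle,
so that one-time pads remain only in the proof for the strongest eavesdropper.
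Our code draws freely on the key of receiver~1. It would be interesting to know
the capacity under a limit on the key rates, and for channels where neither
legitimate receiver is less noisy than the eavesdropper and the two receivers
are not ordered.

\appendix[Cardinality Bound]

This is the usual support argument, cf.\ \cite[Appendix~C]{ElGamalKim11}. Given
$P_{UX}$, keep the conditional laws $P_{X|U=u}$ fixed and consider the weights
$w_u\geq0$ that satisfy
\[
  \sum_uw_uP_{X|U=u}=P_X,\qquad \sum_uw_uH(Y_2|U=u)=H(Y_2|U).
\]
These $|\sX|+1$ linear equations force $\sum_uw_u=1$ and define a polytope that
contains $P_U$. The linear function $\sum_uw_uH(Z|U=u)$ attains its maximum at
a vertex, and a vertex has at most $|\sX|+1$ non-zero coordinates. Using it as
the law of $U$ preserves $P_X$ and $I(U;Y_2)$ and does not increase $I(U;Z)$.
The objectives in \eqref{eq:main}, \eqref{eq:middle}, and \eqref{eq:middle2}
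therefore do not decrease. For \eqref{eq:strong}, use $Y_1$ in place of $Z$.
With $|\sU|\leq|\sX|+1$, all maxima are attained by compactness. \done

\end{document}
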